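\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\su}{\mathrm{su}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\sfl}{\mathrm{sf}}
\newcommand{\sign}{\mathrm{sign}\,}
\newcommand{\hL}{\widehat{L}}
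\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Lim's SU(3)-Casson/U(2)-Seiberg-Witten invariant\\ and the fixed point index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lim combined the SU(3)-flat and U(2)-Seiberg-Witten equations on an
integral homology 3-sphere to define an integer $\tau$, and proved its
invariance by following the bifurcations in a generic one-parameter family. We
give a shorter proof which needs no generic family. After a finite dimensional
reduction near any solution, all the terms of $\tau$ are given by one formula
for a fixed point index in an orbit space, so their sum is conserved. A small
change of perturbation can be carried out in one such neighbourhood at a time.
\end{abstract}

\section{Introduction}

Casson's invariant \cite{AM} of an integral homology 3-sphere $Y$ is a signed
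count of representations of $\pi_1(Y)$ in $SU(2)$. Taubes \cite{taubes} recast
it as a count of the zeros of a vector field on the space of connections modulo
gauge. For larger groups the count of irreducible zeros depends on the
perturbation, and has to be corrected by terms attached to the reducible ones.
Boden and Herald \cite{BH} found such terms for $SU(3)$; integral and other
variants appear in \cite{BHK,CLM}.

\subsection{Lim's invariant and the bifurcation method}

The natural correction at a reducible $SU(3)$-connection is a spectral flow,
which is not gauge invariant. Lim \cite{lim}, building on \cite{lim3}, saw that
its failure to be so is cancelled by twice the corresponding failure in
$U(2)$-Seiberg-Witten (SW) theory. His main theorem, Theorem~\ref{main} below,
says that the combined count $\tau(Y)$ is an integer independent of the metric
and of the perturbations, which need not be small.

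His proof joins two choices by a path which is transverse in each stratum and
normal to it. It then finds a model for each kind of bifurcation, orients the
branches, and compares the jumps in the various terms. Three of the four kinds
of elementary cobordism are referred to \cite{BH}; the fourth, at the trivial
connection, needs a separate eigenvalue computation. The most general form of
this method that we know is the equivariant Cerf theory of Bai and Zhang
\cite{BZ}, which treats small gradient perturbations of the $SU(n)$
Chern-Simons function.

\subsection{Counter-terms as fixed point indices}

We replace the study of bifurcations by two observations. First, a solution with
stabilizer $U(r)$, where $r=0,1,2$, enters its theory's share of $\tau$ with the
weight
\[
(-1)^r\,\epsilon\,\binom{n}{r},
\]
where $\epsilon$ is its sign and $n$ is a renormalized normal Morse index. Up to
a shift in $n$, this is the fixed point index of the map that
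$v\mapsto v-\phi(v)$ induces on the orbit space, $\phi$ being a finite
dimensional reduction of the equations. The index is conserved under every
homotopy, however degenerate. This handles all strata together, and accounts
for the quadratic counter-term at the trivial connection.

Second, Lim's perturbations are not required to be gradients, so they can be
multiplied by cut-off functions. A small change of perturbation is therefore a
succession of changes, each confined to the domain of one reduction.
Transversality is needed only for single perturbations.

The finite dimensional count belongs to the circle of ideas of the equivariant
degree for gradient and orthogonal maps \cite{dancer,rybicki,geba,IV} and the
fixed orbit index \cite{dzedzej}. Bai and Zhang also use finite dimensional
reduction, and relate their weights to the equivariant Euler characteristic.
The orthogonality condition on perturbations, the symmetry in
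Lemma~\ref{sym}, the local perturbations in \S\ref{abund} and the cancellation
in Lemma~\ref{weights} are due to Lim. We prove what we need of all this. The
tools quoted are classical: the slice theorem, Uhlenbeck's gauge fixing, basic
facts on spectral flow, the Atiyah-Patodi-Singer (APS) theorems, and Dold's
fixed point index.

In \S\ref{basics} we set up the two theories, and in \S\ref{defn} we define
$\tau$ and rewrite it as a sum of weights. The theorem is proved in
\S\ref{proofsec}, using a finite dimensional proposition established in
\S\ref{fixed}.

\section{$\mathbf{U(2)}$-Seiberg-Witten and $\mathbf{SU(3)}$-Casson theory}
\label{basics}

\textbf{Standing Convention} \textit{$Y$ is a closed oriented integral homology
$3$-sphere with metric $g$. Inner products and unmarked norms of sections are
the real $L^2$ ones.}

\subsection{The Equations}

Let $S$ be the spinor bundle, with the volume form acting as $+1$. Put
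$E=Y\times\C^2$ and $F=E\oplus\overline{\det E}$. Let $\CC_E$ be the space of
$L^2_2$ pairs $(A,\Phi)$, with $A$ a unitary connection on $E$ and $\Phi$ a
section of $S\otimes E$, and let $\A_F$ be the space of $L^2_2$
$SU(3)$-connections on $F$. We write $\ZZ$ for either space and $\G$ for its
group of $L^2_3$ gauge transformations, divided in the $SU(3)$ case by the
centre, which acts trivially. Let $W_k$ and $T_k$ be the $L^2_k$ completions of
the Lie algebra of $\G$ and of the tangent space of $\ZZ$, and put
$\E_k=W_k\oplus T_k$. The linearized action at $x$ is a first order operator
$\delta_x$ from $W$ to $T$, and
$\delta_{x+w}\zeta=\delta_x\zeta+\zeta\cdot w$.

The unperturbed equations are $\XX=0$, where
\[
\XX(A,\Phi)=(*F_A-*q(\Phi),\,D_A\Phi)\ \text{ on }\CC_E,\qquad
\XX(A)=*F_A\ \text{ on }\A_F .
\]
Here $\ip{\omega}{q(\Phi)}=\frac12\ip{\omega\cdot\Phi}{\Phi}$ pointwise for
$\omega\in\Lambda^2\otimes\ad E$. The factor $\frac12$, which can be absorbed in
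$\Phi$, makes $\XX$ the gradient of the Chern-Simons(-Dirac) function. Thus
$d\XX_x$ is symmetric and $\delta_x^*\XX(x)=0$.

\subsection{Reducibles and Slices}

Call a configuration \textit{abelian} if it has abelian holonomy and zero
spinor. As $H_1(Y)=0$, the only abelian zero of $\XX$ up to gauge is the product
connection $\Theta$. A non-abelian configuration is either
\textit{irreducible}, with trivial stabilizer, or has a circle as stabilizer and
is gauge equivalent to one of the following. (All line bundles on $Y$ are
trivial.)
\begin{itemize}
\item Type I: an irreducible connection $A$ on $E$, regarded as $(A,0)\in\CC_E$
or as $A\oplus\overline{\det A}\in\A_F$. This identifies the Type I strata of
the two quotient spaces.
\item Type II: $(A_0\oplus A_1,(\Phi_0,0))\in\CC_E$ with $\Phi_0\ne0$, in the
splitting $\C^2=\C\oplus\C$.
\end{itemize}
We always use these \textit{standard} representatives. The stabilizer $H=H_x$,
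with Lie algebra $\hh$, then consists of constant gauge transformations. It is
isomorphic to $U(r)$, where $r=r(x)$ is $0$ for irreducibles, $1$ for Types I
and II, and $2$ for $\Theta\in\CC_E$. We assign no $r$ to $\Theta\in\A_F$.

The \textit{normal part} of $\E_k$ is the summand on which the centre of $H$
acts non-trivially, and the \textit{tangential part} is its complement. The
normal part is a multiple of the representation $\C^r$. It consists of
sections of
\[
\begin{array}{ll}
S\otimes E & \text{for SW Type I and for }\Theta\in\CC_E,\\
(\Lambda^{0+1}\otimes\C)\oplus S & \text{for Type II},\\
\Lambda^{0+1}\otimes E\otimes\det E & \text{for $SU(3)$ Type I}.
\end{array}
\]

Let $X_x=\ker\delta_x^*\subset T_2$. By the slice theorem \cite[\S4.2]{DK}, for
a small ball $X_x(\rho)$ the map $\G\times_H(x+X_x(\rho))\to\ZZ$ is a
diffeomorphism onto an open set, which we call a \textit{tube}. We measure radii
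in the norm $L^2_{2,A}$ defined by the connection $A$ of $x$, giving $\ad E$ for
this purpose the inner product induced from $\ad F$.

A Type I or trivial $x$ belongs to both theories, and its tube means the pair of
tubes of equal radius. These meet the Type I stratum in the same set, because a
Type I point of either slice is $H$-conjugate to a point $x+a$ with $a$ an
$\ad E$-valued form and $d_A^*a=0$. Tubes about irreducible or Type II points
miss that stratum. In every case a bump function of the radius gives a
\textit{cut-off function}. It is smooth, invariant, supported in the tube and
equal to $1$ near $x$; it has bounded derivative; and it agrees on the two
copies of the Type I stratum.

\subsection{Admissible Perturbations}

An \textit{admissible perturbation} is an equivariant $C^1$ map
$\pi\colon\ZZ\to T_2$ such that
\begin{enumerate}
\item $\delta_x^*\pi_x=0$ for all $x$;
\item $\|\pi_x\|_{L^2_{2,A}}$ is bounded, $A$ being the connection of $x$;
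\item $\pi_x=0$ when $x$ is abelian.
\end{enumerate}
This class contains that of \cite[\S2.4]{lim}. A pair of admissible
perturbations, one in each theory, is \textit{compatible} if they agree on the
Type I stratum. From now on the single letter $\pi$ denotes a compatible pair,
or whichever member of it is under discussion. The \textit{solutions} are the
zeros of $\XX_\pi=\XX+\pi$. They are irreducible, of Type I or II, or trivial.
The moduli spaces are $\M^{\sw}_\pi$ and $\M^{\su}_\pi$, and their common Type I
part is $\M^I_\pi$.

Fix a locally bounded invariant function $\lambda\ge1$ on each $\ZZ$. Let $\PP$
be the normed space of compatible pairs for which
\[
\sup_x\bigl(\|\pi_x\|+\lambda(x)^{-1}\|d\pi_x\|\bigr)<\infty ,
\]
both norms being taken with respect to $L^2_{2,A}$. Any two given pairs lie in
$\PP$ for a suitable $\lambda$. Convergence in $\PP$ implies locally uniform
$C^1$ convergence, and multiplication by a cut-off function is bounded on $\PP$.

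\begin{lemma}\label{sym}
If $r(x)\ge1$, then $d\pi_x$ preserves the tangential and normal parts and is
symmetric on the latter. In both theories $d\pi_\Theta$ vanishes on $1$-forms.
\end{lemma}

\begin{proof}
The first claim is equivariance. Let $\gamma$ be the central element of $\hh$
acting as $i$ on the normal part, and let $w$ be normal. Since
$\delta_{x+tw}\gamma=t\,iw$, we have $\ip{\pi_{x+tw}}{iw}=0$, and so
$\ip{d\pi_xw}{iw}=0$. A complex linear operator with this property is Hermitian.
Finally, $\Theta+ta\otimes\zeta$ is abelian for a real $1$-form $a$ and a
constant $\zeta$, and such $a\otimes\zeta$ span the $1$-forms.
\end{proof}

By $U(2)$-equivariance, $d\XX_\pi$ at $\Theta\in\CC_E$ therefore acts on
$S\otimes\C^2$ as two copies of a symmetric perturbation $D^\pi$ of the Dirac
operator $D$ on $S$.

\subsection{Compactness}

\begin{prop}\label{compact}
Let $x_i$ solve the equations for metrics in a compact family and perturbations
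with a common bound in {\rm(2)}. After gauge transformations, a subsequence
converges in $L^2_2$.
\end{prop}

\begin{proof}
Write the equations as $F_A=q(\Phi)+\alpha$, $D_A\Phi=\psi$, with
$\alpha,\psi$ bounded in $L^2_{2,A}$, hence in $C^0$ by the Kato and Sobolev
inequalities. (For $SU(3)$ omit the spinors.) Up to a constant, $q(\Phi)$ is the
part of $\Phi\otimes\Phi^*$ which is trace-free on $S$. An endomorphism of rank
one is never of the form $1_S\otimes f$, so $|q(\Phi)|\ge C^{-1}|\Phi|^2$. With
$s$ the scalar curvature, the Weitzenb\"ock formula
\[
\|\psi\|^2=\|\nabla_A\Phi\|^2+\int_Y\frac s4|\Phi|^2
+2\|q(\Phi)\|^2+2\ip{\alpha}{q(\Phi)}
\]
now bounds $\Phi$ in $L^2_{1,A}$, hence in $L^6$. So $F_A$ is bounded in $L^3$.

On a ball where $\|F_A\|_{L^{3/2}}$ is small there is a Coulomb gauge with
$\|A\|_{L^3_1}\le C\|F_A\|_{L^3}$ \cite{uhl}. This applies on a fixed finite
cover by small balls. In these gauges the equations are elliptic, with quadratic
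lower order terms. Interior estimates bound $\Phi$ in $L^3_1$, then $(A,\Phi)$
in $L^2_2$, and then $(A,\Phi)$ in $L^2_3$. The transition functions are then
bounded in $L^2_4$. A subsequence thus converges in $L^2_2$ in local gauges whose
transition functions converge in $L^2_3$, and these patch to global gauges
\cite[\S4.4.2]{DK}.
\end{proof}

In particular the moduli spaces are compact, and an invariant open set
containing all the solutions for $\pi$ contains those for nearby perturbations.

\subsection{The Gauge-Fixed Equation}

Our basic operator is
\begin{equation}\label{Lhat}
\hL_x=\begin{pmatrix}-1&\delta_x^*\\ \delta_x&(d\XX_\pi)_x\end{pmatrix}
\colon\E_2\to\E_1 .
\end{equation}
It is Fredholm of index zero. With $0$ in place of $-1$ it is the Floer-Taubes
operator $L_x$ of \cite{lim}. At a solution, equivariance gives
$d\XX_\pi\,\delta_x=0$ and orthogonality gives $\delta_x^*\,d\XX_\pi=0$. So
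$\hL_x$ is the direct sum of an invertible operator on
$W\oplus\mathrm{im}\,\delta_x$ and of $d\XX_\pi$ on $X_x$. The solution is
\textit{non-degenerate} if $\hL_x$ is invertible, or equivalently if
$\ker d\XX_\pi=\mathrm{im}\,\delta_x$. The pair $\pi$ is non-degenerate if all
its solutions are. By Lemma~\ref{sym} and $H^1(Y)=0$, the solution
$\Theta\in\A_F$ is always non-degenerate, and $\Theta\in\CC_E$ is so exactly
when $D^\pi$ is invertible.

Fix a solution $x$ for $\pi$. For any perturbation $\pi'$ define
\begin{equation}\label{Psi}
\Psi\colon\E_2\to\E_1,\qquad
\Psi(\zeta,w)=\bigl(\delta_x^*w-\zeta,\ \XX_{\pi'}(x+w)+\delta_x\zeta\bigr).
\end{equation}
For $\pi'=\pi$ its derivative at $0$ is $\hL_x$.

\begin{lemma}\label{fixing}
$\Psi$ is $H$-equivariant and $\ip{\Psi(z)}{\gamma\cdot z}=0$ for
$\gamma\in\hh$. Its small zeros are the points $(0,w)$ with $w\in X_x$ and $x+w$
a solution for $\pi'$.
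\end{lemma}

\begin{proof}
The term $\XX_{\pi'}(x+w)$ is orthogonal to $\gamma\cdot w=\delta_{x+w}\gamma$.
The other terms form a symmetric operator commuting with the skew operator
$\gamma$. This proves the first sentence. At a zero, $\zeta=\delta_x^*w$ is
orthogonal to $\hh$, so $\|\zeta\|\le C\|\delta_x\zeta\|$. Pairing the second
component with $\delta_{x+w}\zeta$ gives
$\ip{\delta_x\zeta}{\delta_x\zeta+\zeta\cdot w}=0$. For small $w$ this forces
$\zeta=0$.
\end{proof}

Given a smooth path of metrics $g_t$, identify their spinor bundles as Hermitian
bundles and \textit{transport} $\pi$ by the rule
$\ip{\pi_t}{\cdot}_{g_t}=\ip{\pi}{\cdot}_{g_0}$. This composes $\pi$ with a
smooth bundle map commuting with $\G$, so $\pi_t$ is a compatible pair for
$g_t$.

\begin{lemma}\label{stable}
A non-degenerate solution has a tube in which every nearby perturbation has
exactly one solution. That solution is non-degenerate, has the same stabilizer,
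and varies continuously. If $\pi$ is non-degenerate, it has finitely many
solutions and their continuations are all the solutions for nearby
perturbations. The same holds for $(g_t,\pi_t)$ with $t$ small.
\end{lemma}

\begin{proof}
Apply the implicit function theorem to $\Psi$; the unique small zero is
$H$-fixed. Then use Proposition~\ref{compact}. When the metric varies, change
only the term $\XX_{\pi'}$ in \eqref{Psi}. The zeros are described as before,
using the $g_t$ inner product for the last pairing in Lemma~\ref{fixing}.
\end{proof}

\subsection{Abundance of Perturbations}\label{abund}

\begin{prop}\label{dense}
The non-degenerate pairs are open and dense in $\PP$.
\end{prop}

\begin{proof}
Openness is Lemma~\ref{stable}. For density, let $x$ be a non-trivial solution.
Let $e\colon X_x\to X_x$ be either a constant map with $H$-fixed value or the
projection to the normal part. Since $\delta_x^*\delta_x$ is invertible on
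$\hh^\perp$, for small $w\in X_x$ there is a unique
$\zeta(w)\in W_3\cap\hh^\perp$, smooth in $w$, such that
$e(w)+\delta_x\zeta(w)$ is orthogonal to $\delta_{x+w}\hh^\perp$. This vector is
also orthogonal to $\delta_{x+w}\hh=\hh\cdot w\subset X_x$. Cutting it off and
extending equivariantly gives an admissible perturbation $\sigma_e$.

For constant $e$, the value of $\sigma_e$ at $x$ is $e$. If $x$ has Type I, we
perform the construction in both theories, and the uniqueness of $\zeta$ makes
the results compatible. For the projection, $\sigma_e$ vanishes on the
reducibles and its derivative along $X_x$ at $x$ is $e$.

Now make four changes to a given pair, each so small that it preserves what has
been achieved.

\textit{Step 1.} Add $s\beta\,(0,\Phi)$, with $\beta$ a cut-off function at
$\Theta$. This replaces $D^\pi$ by $D^\pi+s$, which is invertible for small
$s\neq0$. The trivial solutions are now isolated, uniformly under small changes.

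\textit{Step 2.} The solutions of Types I and II now form compact sets. Choose
finitely many $\sigma_e$, with $e$ constant, whose values span the cokernel of
the tangential part of $d\XX_\pi|_{X_x}$ at each of them. Add a small linear
combination of these. The pairs (coefficients, solution of Type I or II) form a
$C^1$ manifold of the same dimension as the space of coefficients. By Sard's
theorem we can choose the coefficients so that all these solutions are
tangentially non-degenerate. They are then finite in number.

\textit{Step 3.} At each of them, in each theory, add $s\sigma_e$ with $e$ the
projection, using disjoint tubes. This adds $s$ to the symmetric Fredholm
operator which is the normal part of $d\XX_\pi|_{X_x}$, and makes it invertible
for small $s\ne0$.

\textit{Step 4.} All reducible solutions are now non-degenerate, so the
irreducible ones form a compact set. Repeat Step 2 for these.
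\end{proof}

\section{Definition of the Invariant}\label{defn}

\subsection{Signs and Spectral Flow}

Spectral flow counts upward crossings of a level just below zero. In each theory
let $L_*$ be the unperturbed operator $\hL_\Theta$, with $D$ replaced by
$D+\kappa$ for a small $\kappa>0$. It is invertible.

Let $H$ be a standard stabilizer. An \textit{$H$-operator} is an $H$-equivariant
map $M\colon\E_2\to\E_1$ which is symmetric on the normal part and such that
$M-L_*$ is bounded on $\E_2$. These form an affine space. By Lemma~\ref{sym},
$\hL_x$ and $L_x$ are $H_x$-operators. A symmetric operator bounded on $L^2_2$
is bounded on $L^2$, with no larger norm \cite{lax}. The normal part of $M$ is
therefore self-adjoint with compact resolvent, and its spectral flow along a
path of $H$-operators depends only on the endpoints. (Its kernel lies in $\E_2$,
because it has index zero on both Sobolev scales.) For invertible $M$ put
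\begin{align*}
\epsilon(M)&=\text{the Leray-Schauder degree, $\pm1$, of }L_*^{-1}M,\\
\sfl(M)&=\tfrac1{2r}\,(\text{real spectral flow of the normal part from $L_*$
to $M$})\qquad(r\ge1).
\end{align*}
Both are integers, constant along paths of invertible $H$-operators. Complex
linear summands do not affect $\epsilon$, and for symmetric $M$ it is the parity
of the real spectral flow from $L_*$.

For a non-degenerate solution put $\epsilon(x)=\epsilon(\hL_x)$. At a Type I
solution this sign is the same in both theories, since the tangential parts
coincide. For $x$ of Type I or II, let $\SF_\nu(x)$ be the complex spectral flow
of the normal part from $L_\Theta$ to $L_x$, both taken with the perturbation
$\pi$.

Let $B$ be the Dirac operator twisted by $S$, which is half the boundary of the
signature operator. A $2$-form $\omega$ acts on $S$ as $-*\omega$. It follows
that under $S\otimes S\cong\Lambda^{0+1}\otimes\C$
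\begin{equation}\label{B}
-B\ \text{ is conjugate to }\ (f,a)\mapsto(d^*a,\ df+*da).
\end{equation}
With $\xi(D)=\frac12(\eta(D)+\dim_\C\ker D)$, set
\[
c_0=\xi(D)+\tfrac18\eta(B),\qquad
c=c(g,\pi)=c_0+(\text{complex spectral flow from $D$ to $D^\pi$}).
\]
If $Y$ bounds the spin manifold $X$, the APS index theorem \cite{APS} gives
$c_0=-\mathrm{ind}\,D^+_X-\frac18\sign X$. The form of $X$ is even and
unimodular, so $c_0$ and $c$ are integers. Along a path of metrics $\eta(B)$ is
continuous, since $\ker B$ has constant dimension, and $\xi(D)$ is continuous
apart from the jumps recorded by spectral flow. The change in $c_0$ is therefore
the spectral flow of $D$. Hence
\begin{equation}\label{cconst}
c(g_t,\pi_t)\ \text{ is constant as long as $D^{\pi_t}$ is invertible.}
\end{equation}

\subsection{The Main Theorem}

For a non-degenerate compatible pair, let $\Lambda^*_{\su}$ and
$\Lambda^*_{\sw}$ be the sums of $\epsilon(x)$ over the irreducible solutions of
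the two theories. The counter-terms are
\begin{align*}
\Lambda^I&=\sum_{x\in\M^I_\pi}\epsilon(x)
\bigl(\SF^{\su}_\nu(x)+2\,\SF^{\sw}_\nu(x)+4c\bigr),\\
\Lambda^{II}&=\sum_{x\in\M^{\sw,II}_\pi}\epsilon(x)\bigl(\SF_\nu(x)+c\bigr),
\qquad\quad \Lambda^0=\tfrac12\,c\,(c-1).
\end{align*}
In $\Lambda^I$ the same connection on $E$ represents $x$ in both theories.

\begin{theorem}[Lim \cite{lim}]\label{main}
The sum
\[
\tau=\Lambda^*_{\su}+2\Lambda^*_{\sw}+\Lambda^I+2\Lambda^{II}+2\Lambda^0
\]
is an integer independent of the metric and of the non-degenerate compatible
pair of admissible perturbations. It is thus an invariant of the oriented
diffeomorphism type of $Y$.
\end{theorem}

\begin{remark}
We compare our conventions with those of \cite{lim}.

(a) Our $c_0$ is the one in the introduction of \cite{lim} and in the proof
there that $c$ is an integer. The display defining $c$ in \S3.2 of that paper
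has the two coefficients interchanged.

(b) Compatibility is used there in the form stated here: the two Type I
problems, including their tangential operators, coincide.

(c) Lim defines signs by determinant lines. Where kernel and cokernel are the
same space $\mathbf H$, the reference orientation is
$o(\mathbf H)\wedge o(\mathbf H)^*$. Stabilize multiplication by $s$ on
$\mathbf H$ to $(v,w)\mapsto sv+w$. His rule \cite[\S5.1]{lim} orients the
kernel $\{(v,-sv)\}$ by $v$ when $s=0$ and by $-sv$ otherwise. So the reference
orientation amounts to moving $\mathbf H$ to a negative eigenvalue. The entry
$-1$ in \eqref{Lhat} does exactly this to $\hh$, and complex summands contribute
no sign. Hence $\epsilon(x)$ is his sign.
\end{remark}

\subsection{The Counter-terms as Binomial Coefficients}

For a non-degenerate solution with $r\geq1$ define $n(x)=n_0-\sfl(\hL_x)$, where
\[
n_0=\begin{cases}
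2&\text{for $SU(3)$ Type I},\\
-2c_0&\text{for SW Type I},\\
1-c_0&\text{for Type II and for }\Theta\in\CC_E .
\end{cases}
\]
The \textit{weight} of a solution is
\begin{equation}\label{weight}
\omega(x)=(-1)^{r(x)}\,\epsilon(x)\binom{n(x)}{r(x)} .
\end{equation}
Binomial coefficients are read as polynomials in the upper entry, so
$\omega=\epsilon$ when $r=0$. We give $\Theta\in\A_F$ weight $0$. Note that for
a given metric $\omega(x)$ depends on $\pi$ only through $d\pi_x$.

\begin{lemma}\label{weights}
Represent each Type I solution by the same connection in both theories. Then
\begin{equation}\label{tauw}
\tau=\sum_{x\in\M^{\su}_\pi}\omega(x)+2\sum_{x\in\M^{\sw}_\pi}\omega(x).
\end{equation}
This integer does not depend on the choice of standard representatives.
\end{lemma}

\begin{proof}
Move the corner entry from $0$ to $-1$. At a non-degenerate $x$ of Type I or II
the normal part stays invertible, because $\hh$ is tangential. At $\Theta$ the
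constant normal $0$-forms become negative. Their complex dimension is $2$, $0$
and $1$ for $SU(3)$ Type I, SW Type I and Type II respectively. Including the
flow from $D+\kappa$ to $D^\pi$, we obtain
\[
\begin{array}{l|l|l}
&\sfl(\hL_x)&n(x)\\ \hline
SU(3)\text{ Type I}&\SF_\nu+2&-\SF_\nu\\
\text{SW Type I}&\SF_\nu+2(c-c_0)&-\SF_\nu-2c\\
\text{Type II}&\SF_\nu+1+(c-c_0)&-\SF_\nu-c\\
\Theta\in\CC_E&c-c_0&1-c
\end{array}
\]
As $\epsilon(\Theta)=1$ and $\binom{1-c}2=\frac12c(c-1)$, this proves
\eqref{tauw}.

For $u\colon Y\to U(N)$, let $d(u)$ be the complex spectral flow from
$D\otimes1_N$ to its conjugate by $u$. Such a flow is the index of a Dirac
operator on the mapping torus \cite[Part III, \S7]{APS}. By the index theorem it
depends only on the homotopy class of $u$, and an extra twist by the trivial
rank two bundle $S$ doubles it. So by \eqref{B} the corresponding flow on
$\Lambda^{0+1}\otimes\C^N$ is $-2d(u)$.

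A change of representative multiplies $\epsilon(x)$ by the parity of the real
spectral flow from $L_*$ to a conjugate of it. That flow is even on spinors by
complex linearity, and even on forms by the preceding paragraph applied to the
complexified adjoint bundle. So $\epsilon(x)$ is gauge invariant.

Two Type I representatives differ by some $u\colon Y\to U(2)$. This acts on
$E\otimes\det E$ by $u\det u$, which is homotopic to $u$ because
$H^1(Y;\Z)=0$. Hence $\sfl^{\su}+2\,\sfl^{\sw}$ changes by $-2d(u)+2d(u)=0$. Two
Type II representatives differ by a diagonal gauge transformation, which is
null-homotopic and does not change $\sfl$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

\subsection{The Main Argument}

\begin{prop}\label{local}
Let $x$ be any solution for any $\pi\in\PP$. There are a tube $U$ about $x$ and
a neighbourhood $\N$ of $\pi$ such that $\tau(\pi_0)=\tau(\pi_1)$ whenever
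$\pi_0,\pi_1\in\N$ are non-degenerate and $\pi_1-\pi_0$ is supported in $U$.
\end{prop}

This is proved in \S\ref{localproof}. We first deduce the theorem.

Suppose a non-degenerate $\pi$ is varied slightly in $\PP$, or is transported
along a short path of metrics. By Lemma~\ref{stable} the solutions move
continuously, and $\hL$ stays invertible at each of them, including $\Theta$.
The signs and the flows $\SF_\nu$ can be computed from $\hL_\Theta$ to $\hL_x$,
up to the constants found in Lemma~\ref{weights}, so they do not change. Nor
does $c$, by \eqref{cconst}. Thus
\begin{equation}\label{lc}
\tau\ \text{ is locally constant at non-degenerate data.}
\end{equation}

Now fix $g$ and let $\pi\in\PP$ be arbitrary. By compactness there are finitely
many tubes $U_1,\dots,U_\ell$ as in Proposition~\ref{local}, with cut-off
functions $\beta_j$, such that the interiors of the sets $\{\beta_j=1\}$ cover
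the solutions for $\pi$. Call the union of these interiors $O$. Let $\N$ be an
open neighbourhood of $\pi$ which serves for every $U_j$, and whose members have
all their solutions in $O$.

Let $\pi_0,\pi_1$ be non-degenerate, and so close to $\pi$ that $\N$ contains
$\pi_1$ and all the pairs
\[
\pi^{(j)}=\pi_1+(1-\beta_1)\cdots(1-\beta_j)\,(\pi_0-\pi_1),\qquad 0\le j\le\ell .
\]
Then $\pi^{(0)}=\pi_0$, and $\pi^{(j)}-\pi^{(j-1)}$ is supported in $U_j$. Also
$\pi^{(\ell)}=\pi_1$ on $O$, so $\pi^{(\ell)}$ is non-degenerate and has the
same $\tau$ as $\pi_1$.

A finite intersection of open dense sets is dense. So by
Proposition~\ref{dense} there is an arbitrarily small $\sigma\in\PP$ for which
all the $\pi^{(j)}+\sigma$ are non-degenerate. Adding $\sigma$ does not alter
the successive differences. Hence \eqref{lc} and Proposition~\ref{local} give
\[
\tau(\pi_0)=\tau(\pi^{(0)}+\sigma)=\tau(\pi^{(1)}+\sigma)=\dots
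=\tau(\pi^{(\ell)}+\sigma)=\tau(\pi_1).
\]
So $\tau$ takes a single value on the non-degenerate pairs near any
$\pi\in\PP$. By density that value is a locally constant function of $\pi$, and
it is constant because $\PP$ is connected.

Thus $\tau$ depends only on $g$. Every metric has a non-degenerate pair, so by
\eqref{lc} $\tau$ is locally constant along any smooth path of metrics. The
construction is natural under orientation preserving diffeomorphisms, and
integrality was shown in Lemma~\ref{weights}. \qed

\subsection{Proof of Proposition~\ref{local}}\label{localproof}

We show, in each theory separately, that the solutions in $U$ have the same
total weight for $\pi_0$ and $\pi_1$ when they are represented in the slice at
$x$. This suffices by \eqref{tauw}: solutions outside $U$ and their weights are
unchanged, and the two slices give the same representatives to Type I
solutions. For $x=\Theta\in\A_F$ there is nothing to prove, since by
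Lemma~\ref{stable} a small tube contains no other solution. In all other cases
$H=H_x\cong U(r)$.

\medskip
\textit{Step 1: reduction to finite dimensions.}
Let $V=\ker\hL_x\subset X_x$, taken for the perturbation $\pi$. As a
representation, $V\cong\R^k\oplus(\C^r)^N$; when $x=\Theta$ it is
$\ker D^\pi\otimes\C^2$. Let $P$ be the $L^2$ projection onto $V$. Choose an
equivariant injection $J\colon V\to X_x$ onto a complement of the image of
$\hL_x$. By symmetry we may take $J$ to be the inclusion on the normal part.

For $M$ in a convex neighbourhood $\mathcal O$ of $\hL_x$ and $v\in V$, the
equations
\[
Mz=Jv',\qquad Pz=v
\]
have a unique solution $(z,v')$. Put $M^\flat v=v'$. Then $M$ is invertible
exactly when $M^\flat$ is, adding $JCP$ to $M$ adds $C$ to $M^\flat$, and
$\hL_x^\flat=0$.

Likewise, for $\pi'$ near $\pi$ and small $v\in V$, the implicit function
theorem gives unique small $z(v)\in\E_2$ and $\phi(v)\in V$ with
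\[
\Psi(z(v))=J\phi(v),\qquad Pz(v)=v .
\]
These are equivariant $C^1$ maps, continuous in $\pi'$. We have
$d\phi_v=(d\Psi_{z(v)})^\flat$, and $dz_v$ is close to the inclusion. By
Lemma~\ref{fixing}, the $H$-orbits of zeros of $\phi$ correspond to the gauge
orbits of solutions near $x$, with the same stabilizers, and
\[
\ip{\phi(v)}{\gamma\cdot v}=\ip{J\phi(v)}{\gamma\cdot z(v)}=0
\qquad(\gamma\in\hh).
\]
Thus $\phi$ is an orthogonal map in the sense of \S\ref{fixed}. There we attach
to each non-degenerate zero a sign $\epsilon(v)$ and a Morse index $n(v)$.

\medskip
\textit{Step 2: signs and spectral flow under reduction.}
Let $K\subset H$ be a standard stabilizer and $M\in\mathcal O$ a $K$-operator.
Then $M'=M+J(1-M^\flat)P$ is a $K$-operator with $(M')^\flat=1$. It is therefore
invertible, and by convexity it is joined through invertible $K$-operators to
$M_x=\hL_x+JP$.

Suppose $M$ is invertible. Since $P(M')^{-1}J=1$, the operator $(M')^{-1}M$ is a
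finite rank perturbation of the identity with determinant $\det M^\flat$. On the
normal part $M^\flat$ is the Schur complement of $M$. There one and the same
congruence takes $M$ and $M'$ to $M^\flat\oplus R$ and $1\oplus R$, where $R$ is
the invertible compression of $M$ to $V^\perp$. Hence
\begin{equation}\label{schur}
\epsilon(M)=\epsilon(M_x)\,\sign\det M^\flat,\qquad
\sfl(M)=\sfl(M_x)-n_-(M^\flat),
\end{equation}
where $n_-$ counts the copies of the standard representation of $K$ in the
negative eigenspace of the normal part.

\medskip
\textit{Step 3: comparison of weights.}
Let $y=x+w$ be a non-degenerate solution for $\pi'$ in the slice, with
stabilizer $K$, and let $v=Pw$. After acting by $H$ we may assume $y$ is
standard. The operator $\hL_y$ uses the gauge fixing at $y$, whereas $\phi$ uses
that at $x$, so we interpolate between them.

Write $\zeta=\gamma+\zeta'$ with $\gamma\in\hh$ and $\zeta'\perp\hh$. Put
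\[
\delta_v\gamma=\gamma\cdot v,\qquad
\delta_0\zeta=\delta_x\zeta'+\delta_v\gamma,\qquad
\delta_s=(1-s)\delta_0+s\,\delta_y\quad(0\le s\le1).
\]
The two terms of $\delta_0\zeta$ are orthogonal. Since $z(v)=(0,w)$,
equivariance gives $\gamma\cdot w=dz_v(\gamma\cdot v)$, and so
\[
\delta_y\zeta-\delta_0\zeta=\zeta'\cdot w+(dz_v-1)(\gamma\cdot v).
\]
If our neighbourhoods are small, the right side has norm at most
$\frac14\|\delta_0\zeta\|$. Then
$\ip{\delta_s\zeta}{\delta_y\zeta}\ge\frac12\|\delta_0\zeta\|^2$, and
consequently
\begin{equation}\label{pair}
\ip{\delta_s\zeta}{\delta_y\zeta}=0\quad\Longrightarrow\quad
\delta_s\zeta=\delta_y\zeta=0 .
\end{equation}

Let $M_s$ be the $K$-operator $\hL_y$ with $\delta_s$ in place of $\delta_y$. We
claim it is invertible. Suppose $M_s(\zeta,a)=0$, that is,
$\zeta=\delta_s^*a$ and $\delta_s\zeta+(d\XX_{\pi'})_ya=0$. Pairing the second
equation with $\delta_y\zeta$ and using \eqref{pair} gives $\delta_s\zeta=0$.
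Hence $\|\zeta\|^2=\ip{\delta_s\zeta}{a}=0$. By non-degeneracy
$a=\delta_y\theta$ for some $\theta$. Now
$\ip{\delta_s\theta}{\delta_y\theta}=\ip{\theta}{\delta_s^*a}=0$, so $a=0$ by
\eqref{pair}. The index is zero, so the claim follows.

We may therefore compute $\epsilon$ and $\sfl$ from $M_0$, which lies in
$\mathcal O$. If $M_0(\zeta,a)=Jv'$, the first row gives
$\zeta'=\delta_x^*a$ and $\gamma=\delta_v^*Pa$. The second row then says that
$d\Psi_{z(v)}(\zeta',a)=J(v'-\delta_v\delta_v^*Pa)$. Thus
\[
M_0^\flat=d\phi_v+\delta_v\delta_v^* .
\]
This operator is positive on $\hh\cdot v$ and equals $d\phi_v$ on the orthogonal
complement. So $v$ is a non-degenerate zero of $\phi$, and \eqref{schur} gives
\begin{equation}\label{compare}
\epsilon(y)=\epsilon(M_x)\,\epsilon(v),\qquad n(y)=n(v)+m,\qquad
m=n_0-\sfl(M_x).
\end{equation}
The integer $m$ is the same for all reducible solutions in the slice. Indeed,
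two reducible types occur only when $x=\Theta$, namely the trivial type and
Type II. These have the same $n_0$, and for both of them $\sfl(M_x)$ is the
complex flow from $D+\kappa$ to the sum of $D^\pi$ and the projection on its
kernel.

\medskip
\textit{Step 4: conclusion.}
Choose $\rho>0$ and a convex $\N$ such that the above holds for $|v|\le\rho$,
with all the resulting solutions in one slice. Choose $U$ so small that each
solution in it comes from a zero with $|v|<\rho/2$. Let $\phi_t$ be the map
associated with $(1-t)\pi_0+t\pi_1$. Its zeros with $|v|\ge\rho/2$ come from
solutions outside $U$, so they are independent of $t$ and form finitely many
orbits. Hence some ball $\Omega$, of radius between $\rho/2$ and $\rho$, has no
zero of any $\phi_t$ on its boundary.

By \eqref{weight}, \eqref{compare} and Proposition~\ref{fd} below, the zeros in
$\Omega$ have the same total weight for $t=0$ and $t=1$. Those coming from
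outside $U$ contribute equally to both totals. So the solutions in $U$ do too.
\qed

\section{Fixed Points in the Orbit Space}\label{fixed}

Let $H=U(r)$ act on $V=\R^k\oplus(\C^r)^N$, trivially on $\R^k$. An
\textit{orthogonal map} is an equivariant $C^1$ map $\phi$ to $V$, defined on an
invariant subset of $V$, with $\ip{\phi(v)}{\gamma\cdot v}=0$ for all
$\gamma\in\hh$.

Let $v$ be a zero. Its stabilizer is a unitary group $K\cong U(r(v))$, and
$\Sigma=(\hh\cdot v)^\perp$ is the sum of a trivial representation
$\Sigma^\tau$ and a multiple $\Sigma^\nu$ of the standard one. The derivative
$d\phi_v$ kills $\hh\cdot v$ and takes values in $\Sigma$. Its restriction $Q$
to $\Sigma$ is Hermitian on $\Sigma^\nu$, by the argument of Lemma~\ref{sym}.
Call $v$ \textit{non-degenerate} if $Q$ is invertible. In that case put
$\epsilon(v)=\sign\det Q$, and define $n(v)$ by writing the negative eigenspace
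$\Sigma^-\subset\Sigma^\nu$ as $(\C^{r(v)})^{n(v)}$. (If $r(v)=0$ the value of
$n(v)$ is immaterial.)

\begin{prop}\label{fd}
Let $\phi_t$, $0\le t\le1$, be a $C^1$-continuous path of orthogonal maps on a
closed ball $\Omega$ about $0$, with no zeros on $\partial\Omega$. Suppose the
zeros of $\phi_0$ and $\phi_1$ are non-degenerate. Then for every $m\in\Z$ the
sum
\[
\sum_{[v]\in\phi_t^{-1}(0)/H}(-1)^{r(v)}\,\epsilon(v)\binom{n(v)+m}{r(v)}
\]
has the same value for $t=0$ and $t=1$.
\end{prop}

We use the fixed point index \cite[VII.5--6]{dold}. It is an integer attached to
a continuous map, with compact fixed set, from an open subset of a Euclidean
neighbourhood retract (ENR) to that ENR. It is additive, multiplicative, and
invariant under homotopies with compact total fixed set. It is unchanged on
restricting to an ENR containing the image. It equals $1$ for a constant map
with a fixed point, $\sign\det(1-df)$ at a non-degenerate fixed point in
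Euclidean space, and the Lefschetz number for a self-map of a compact ENR.

The map $Z\mapsto Z^*Z$ on $r\times N$ matrices identifies $(\C^r)^N/U(r)$ with
the cone of positive semidefinite Hermitian $N\times N$ matrices of rank at most
$r$. All our orbit spaces are therefore semialgebraic, hence triangulable, and
so are ENRs.

\begin{proof}[Proof of Proposition~\ref{fd}]
Multiplying by a small positive constant, we may assume $\|d\phi_t\|<1$. Let
$f_t\colon\mathrm{int}\,\Omega/H\to V/H$ be induced by $v\mapsto v-\phi_t(v)$.

\medskip
\textit{The fixed points of $f_t$ are the orbits of zeros.} Suppose
$v-\phi_t(v)=hv$ with $h\in U(r)$. The matrix $h-h^{-1}$ lies in $\hh$, so
\[
0=\ip{v-hv}{hv-h^{-1}v}=-\tfrac12\,|hv-h^{-1}v|^2 .
\]
Thus $h^2v=v$, and $\phi_t(hv)=h(v-hv)=-\phi_t(v)$. It follows that
\[
2|\phi_t(v)|=|\phi_t(hv)-\phi_t(v)|\le|hv-v|=|\phi_t(v)| ,
\]
so $\phi_t(v)=0$. In particular $f_0$ and $f_1$ have the same total index.

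\medskip
\textit{The index of a non-degenerate zero $v$.} By the slice theorem, $V/H$
near $[v]$ is $\Sigma/K$ near $0$. The identification comes from a smooth
$K$-equivariant retraction onto $v+\Sigma$ along orbits, whose derivative at $v$
is the orthogonal projection. In these coordinates $f_t$ is induced by a
$K$-equivariant $C^1$ map of $\Sigma$ with derivative $1-Q$ at $0$.

For each $h\in K$ the operator $1-Q-h$ is invertible. On $\Sigma^\tau$ it is
$-Q$. On $\Sigma^\nu$ the Hermitian operator $1-Q$ commutes with $h$ and has no
eigenvalue of modulus $1$. As $K$ is compact, the linear homotopy to $1-Q$
creates no fixed orbit near $0$, and we may replace our map by $1-Q$.

The factor $\Sigma^\tau$ has index $\epsilon(v)$. On $\Sigma^\nu$, move the
eigenvalues of $1-Q$ lying in $(0,1)$ to $0$, and those in $(1,2)$ to $2$. This
too creates no fixed orbit. We are left with the index at the vertex of the
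doubling map on the cone $C=\Sigma^-/K$.

On the one-point compactification $C^+$, doubling is homotopic to the identity.
Its only other fixed point is $\infty$, near which it deforms to the constant
map, so $\infty$ has index $1$. By the Lefschetz theorem the vertex has index
$\chi(C^+)-1=\chi_c(C)$, the compactly supported Euler characteristic. Now $C$
consists of the positive semidefinite matrices of size $n=n(v)$ and rank at most
$r(v)$. Those of rank $j$ form a bundle with fibre $\R^{j^2}$ over the
Grassmannian of $j$-planes in $\C^n$, which has Euler characteristic
$\binom nj$. So the index of $[v]$ is
\[
\epsilon(v)\sum_{j=0}^{r(v)}(-1)^j\binom{n(v)}j
=(-1)^{r(v)}\,\epsilon(v)\binom{n(v)-1}{r(v)} .
\]
This proves the proposition for $m=-1$.

\medskip
\textit{General $m$.} For $m\ge0$, apply the same argument to
$\phi_t\oplus(-1)$ on the product of $\Omega$ with a ball in $(\C^r)^{m+1}$.
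(Only the convexity and invariance of the domain were used.) The zeros and their
signs are unchanged, and each $n(v)$ increases by $m+1$. So the two sums agree
for all $m\ge-1$. Both are polynomials in $m$, so they agree for all $m$.
\end{proof}

\end{document}
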